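# A sharp form of the multivariate Hoeffding inequality

Claude

*Autonomous unpublished manuscript*

*Summary:* We find the exact asymptotics of the largest possible tail probability of a homogeneous polynomial of Rademacher functions with given degree and variance, together with the order of the error term. The proof rests on a Gaussian comparison which is uniform in the degree $k$: beyond a threshold, no $k$-fold Wiener–Itô integral has a heavier tail than the Hermite polynomial with the same variance. We also obtain the best constant in the $L^p$–$L^2$ inequality for these polynomials, for all $k$ and all real $p$ above an absolute constant.

## 1. Introduction. Formulation of the main results.

Let $\varepsilon_1,\dots,\varepsilon_n$ be independent, with $P(\varepsilon_j=\pm1)=\frac12$. Let $a(j_1,\dots,j_k)$, $1\le j_l\le n$, be a nonzero symmetric real array which vanishes whenever two indices agree. Put
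$$
Z=\sum a(j_1,\dots,j_k)\,\varepsilon_{j_1}\cdots\varepsilon_{j_k},\qquad V^2=\sum a^2(j_1,\dots,j_k). \tag{1.1}
$$
Major [15] extended Hoeffding's inequality to such polynomials.

**Theorem A. (Major's inequality).** *For all $u\ge0$ and $M=1,2,\dots$*
$$
P(|Z|>u)\le A_k\exp\left\{-\frac12\left(\frac uV\right)^{2/k}\right\},\qquad EZ^{2M}\le(2kM-1)!!\,V^{2M},
$$
*where $A_k$ depends only on $k$.*

Let $\eta$ be standard normal, with density $\varphi$ and tail $\bar\Phi(x)=P(\eta>x)$. Let $H_k$ be the monic Hermite polynomial of degree $k$. With equal coefficients $Z/V$ tends in distribution to $H_k(\eta)$ as $n\to\infty$, so the exponent in Theorem A is optimal. However, the tail of $VH_k(\eta)$ is smaller than Major's bound by a factor of order $(V/u)^{1/k}$. We show that this smaller tail gives the true answer.

It is convenient to write the level as $u=VH_k(x)$. For $x\ge3\sqrt k$ we then have $P(V|H_k(\eta)|>u)=P(|\eta|>x)$.

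**Theorem 1. (The sharp multivariate Hoeffding inequality).** *There is an absolute constant $K$ such that, for all $k$, $n$ and all coefficients,*
$$
P\big(|Z|\ge VH_k(x)\big)\le\min\left\{5,\ 1+\frac{C_k}{x^2}\right\}P(|\eta|>x)\qquad\text{if }x\ge K\sqrt k, \tag{1.2}
$$
*where $C_k$ depends only on $k$. The order $x^{-2}$ is optimal: for each $k$ there is $c_k>0$ such that for every sufficiently large $x$ some $Z$ of degree $k$ satisfies*
$$
P\big(|Z|\ge VH_k(x)\big)\ge\left(1+\frac{c_k}{x^2}\right)P(|\eta|>x). \tag{1.3}
$$

Since $H_k(x)^{2/k}=x^2-(k-1)+O(x^{-2})$, it follows that for fixed $k$ and $u/V\to\infty$
$$
\sup P(|Z|\ge u)=\left(1+O\Big(\big(\tfrac Vu\big)^{2/k}\Big)\right)\sqrt{\frac2\pi}\,e^{-(k-1)/2}\left(\frac Vu\right)^{1/k}\exp\left\{-\frac12\left(\frac uV\right)^{2/k}\right\}.
$$
The supremum is over all $n$ and all coefficients with the given $V$. The range of $x$ in (1.2) has the right order, because for large $k$ the inequality fails at the largest zero of $H_k$, which is asymptotic to $2\sqrt k$.

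For Gaussian polynomials no error term is needed. Let $\vec\eta=(\eta_1,\dots,\eta_n)$ be a standard normal vector. For a symmetric tensor $f\in(\mathbb R^n)^{\otimes k}$ with Euclidean norm $\|f\|$, let $I_k(f)$ be its Wiener–Itô integral. It is linear in $f$, and $I_k(v^{\otimes k})=H_k(\langle v,\vec\eta\rangle)$ for unit vectors $v$. We have $EI_k(f)^2=k!\|f\|^2$, and $I_k(a)$ is the polynomial (1.1) with $\eta_j$ in place of $\varepsilon_j$. For $f\ne0$ put
$$
\lambda=\max_{|v|=1}\frac{|\langle f,v^{\otimes k}\rangle|}{\|f\|},\qquad\delta=\sqrt{1-\lambda^2}.
$$
Thus $\delta$ is the relative distance of $f$ from the multiples of the tensors $v^{\otimes k}$.

**Theorem 2.** *There are absolute constants $K,c>0$ such that for all $k$, $n$ and $f\neq0$*
$$
P\big(|I_k(f)|>\|f\|H_k(x)\big)\le e^{-c\delta^2x^2/k}\,P(|\eta|>x)\qquad\text{if }x\ge K\sqrt k.
$$

Equality holds when $\delta=0$. The moment estimate of Theorem A also has a sharp form, valid for real exponents.

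**Theorem 3.** *There is an absolute constant $p_0$ such that for all $k$ and all real $p\ge p_0$*
$$
E|I_k(f)|^p\le\|f\|^p\,E|H_k(\eta)|^p\qquad\text{and}\qquad E|Z|^p\le V^p\,E|H_k(\eta)|^p .
$$

The example with equal coefficients and Fatou's lemma show that the second inequality cannot be improved. So $\|H_k(\eta)\|_p/\sqrt{k!}$ is the best constant in $\|Z\|_p\le C\|Z\|_2$.

The proofs use three lemmas. The letters $C$ and $c$ denote positive constants which may change from line to line. They are absolute unless we say otherwise. Put
$$
B_q=\left(\frac{k(q-1)}e\right)^{k/2}.
$$

**Lemma 1.** *If $\psi\in C^2(\mathbb R)$ has polynomial growth and $\psi''$ is convex, then $E\psi(Z)\le E\psi(I_k(a))$.*

**Lemma 2.** *If $q\ge100$ is divisible by $4$, then*
$$
\|I_k(f)\|_q\le(1-c\delta^2+Cq^{-1/4})\,B_q\|f\|.
$$

**Lemma 3.** *If $Y=I_k(f)$, $q\ge3$ and $x\ge\sqrt{3qk}$, then*
$$
P\left(|Y|>\Big(1+\frac{Ck}{x^2}\Big)\frac{\|Y\|_q}{B_q}H_k(x)\right)\le\bar\Phi(x).
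$$

Lemma 1 is known; see Eaton [6] and Pinelis [17], [18]. We end the Introduction with the quoted results that we need. The first is the hypercontractive bound [3], [10]:
$$
\|I_k(f)\|_m\le m^{k/2}\sqrt{k!}\,\|f\|,\qquad\|Z\|_m\le m^{k/2}\sqrt{k!}\,V\qquad(m\ge2). \tag{1.4}
$$

**Theorem B. (Borell's noise stability theorem [4]).** *Let $X,X'$ be jointly Gaussian standard normal vectors in $\mathbb R^n$, with cross-covariance matrix $\rho I$, $0<\rho<1$. If $P(X\in A)=\bar\Phi(s)$ and $P(X'\in A')=\bar\Phi(t)$, then*
$$
P(X\in A,\ X'\in A')\le P(X_1>s,\ X_1'>t).
$$

**Theorem C. (Chen and Shao [5], Theorem 2.1).** *Let $X_1,\dots,X_n$ be independent, let $\zeta_i=g_i(X_i)$ be centered, and let $T=\sum\zeta_i$ have variance $1$. Let $\Delta$ be a function of $X_1,\dots,X_n$, and let $\Delta_i$ be a function of the $X_j$ with $j\ne i$. Then*
$$
\sup_z|P(T+\Delta\le z)-P(\eta\le z)|\le6.1\sum E|\zeta_i|^3+E|T\Delta|+\sum E|\zeta_i(\Delta-\Delta_i)|.
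$$

Section 2 contains the proofs and Section 3 a comparison with earlier work. Three auxiliary estimates are proved in the Appendix.

## 2. Proof of the results.

Write $\kappa=x^2/k$ and $G(u)=P(|H_k(\eta)|>u)$. The zeros $z_1,\dots,z_k$ of $H_k$ are symmetric about $0$ and lie in $[-2\sqrt k,2\sqrt k]$. Hence for $x\ge3\sqrt k$
$$
\max_{|s|\le x}|H_k(s)|=H_k(x),\qquad\frac kx\le\frac{H_k'(x)}{H_k(x)}=\sum_i\frac x{x^2-z_i^2}\le\frac{2k}x. \tag{2.1}
$$
In particular $G(H_k(x))=2\bar\Phi(x)$ and $H_k(2x)\ge2^kH_k(x)$. At the point $u=H_k(x)$,
$$
\nu:=-\frac{uG'(u)}{G(u)}=\frac{\varphi(x)}{\bar\Phi(x)}\cdot\frac{H_k(x)}{H_k'(x)}\in\left[\frac\kappa2,\,2\kappa\right].
$$
Both factors increase with $x$. So $\log G$ is a concave function of $\log u$ in this range, and
$$
G(y)\le G(u)\,(y/u)^{-\nu}\qquad\text{for all }y\ge H_k(3\sqrt k). \tag{2.2}
$$

For a unit symmetric tensor $f$, let $\sigma_r\le1$ be its operator norm as a map from $(\mathbb R^n)^{\otimes r}$ to $(\mathbb R^n)^{\otimes(k-r)}$. The Appendix proves the following estimates:
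$$
H_k(x)\ge(1-w^{-2})(\sqrt k\,w)^ke^{k/(2w^2)}\qquad\text{if }x=\sqrt k\,(w+w^{-1}),\ w\ge2, \tag{2.3}
$$
$$
EH_k(\eta)^q\le CB_q^q\qquad\text{if }q\ge100\text{ is even}, \tag{2.4}
$$
$$
\sigma_r\le1-c\delta^2\qquad\text{if }\min(r,k-r)\ge k/24. \tag{2.5}
$$
We shall also use the bound $(N-1)!!\le\sqrt2\,(N/e)^{N/2}$ for even $N$.

*Proof of Lemma 1.* For fixed $b$ put $\chi(t)=\psi(b+\sqrt t)+\psi(b-\sqrt t)$. Then $\chi'(t)$ is the average of $\psi''$ over $[b-\sqrt t,b+\sqrt t]$, which is nondecreasing in $t$. So $\chi$ is convex, and Jensen's inequality gives $E\psi(b+b'\varepsilon_1)\le E\psi(b+b'\eta)$ for every $b'$. Since $Z$ is affine in each variable, we may replace the $\varepsilon_j$ by the $\eta_j$ one at a time. ∎

*Proof of Lemma 2.* Let $\|f\|=1$. For $k=1$ the claim follows from (2.4), so let $k\ge2$.

The diagram formula (see [10] or the Appendix of [15]) gives $EI_k(f)^q=\sum_\gamma F_\gamma$. Here $\gamma$ runs over the pairings of $q$ rows of $k$ vertices with no edge inside a row. The number $F_\gamma$ is obtained by placing a copy of $f$ in each row and contracting the paired indices. The case $n=1$ shows that there are $EH_k(\eta)^q\le CB_q^q$ diagrams.

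Fix an order of the rows, and let $r_l$ be the number of edges from row $l$ to earlier rows. Contract the copies of $f$ in this order. At row $l$ we apply $f$ as an operator to $r_l$ of the open indices, and the identity to the others. Therefore
$$
|F_\gamma|\le\prod_l\sigma_{r_l}\le1. \tag{2.6}
$$

Call a row *good* if it shares at most $k/2$ edges with each other row. Suppose a good row $l$ shares $b_1,b_2,\dots$ edges with the other rows. For a uniformly random order,
$$
E\,r_l(k-r_l)=\frac16\Big(k^2-\sum b_i^2\Big)\ge\frac{k^2}{12}.
$$
Hence $\min(r_l,k-r_l)$, which is at most $k/2$, has mean at least $k/12$. It is therefore at least $k/24$ with probability at least $1/12$. If $\gamma$ has at least $q/2$ good rows, then some order has at least $q/24$ rows to which (2.5) applies. For such $\gamma$, (2.6) gives $|F_\gamma|\le(1-c\delta^2)^{q/24}$.

Every other diagram contains $L=q/4$ disjoint pairs of rows, each pair being joined by at least $m=\lfloor k/2\rfloor+1\ge2$ edges. We count these diagrams.

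- The pairs of rows can be chosen in at most $(q^2/2)^L/L!\le(2eq)^L$ ways.
- In each pair, $m$ edges can be chosen in $\binom km^2m!\le2^kk^m\le(4k)^m$ ways.
- The remaining vertices have at most $\sqrt2\,(kq/e)^{kq/2-mL}$ pairings.

Since $(kq/e)^{kq/2}\le e^kB_q^q\le e^{2mL}B_q^q$, the number of these diagrams is at most
$$
\sqrt2\,B_q^q\left[2eq\,(4e^3/q)^m\right]^L\le\sqrt2\,B_q^q\,(C/q)^{q/4}.
$$
Thus $\|I_k(f)\|_q\le B_q\big[C^{1/q}(1-c\delta^2)^{1/24}+Cq^{-1/4}\big]$, and the lemma follows. ∎

*Proof of Lemma 3.* Write $x=\sqrt k\,(w+w^{-1})$ with $w\geq1$. Then $w^2\ge\kappa-3\ge2\kappa/3\ge2q$. Put
$$
\rho=\frac{\sqrt{q-1}}w,\qquad\alpha=\frac{\rho^2}{q-1+\rho^2}=\frac1{w^2+1}.
$$
Regard $Y$ as a function on $\mathbb R^n$. For $X,X'$ as in Theorem B we have $E(Y(X')\mid X)=\rho^kY(X)$.

Suppose that $P(|Y|>u)\ge\bar\Phi(x)$, and choose $A\subset\{|Y|>u\}$ of Gaussian measure $\bar\Phi(x)$. Let $F$ be the nondecreasing function for which $F(\eta)$ has the law of $|Y|$. Apply Theorem B to $A$ and the sets $\{|Y|>t\}$, and integrate over $t$. This gives
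$$
\rho^ku\,\bar\Phi(x)<E\,1_A(X)|Y(X')|\le\int_x^\infty EF\big(\rho s+\sqrt{1-\rho^2}\,\eta\big)\,\varphi(s)\,ds .
$$
Let $q'=q/(q-1)$. A Gaussian integration shows that the density of $N(\rho s,1-\rho^2)$ with respect to $N(0,1)$ has $L^{q'}$-norm
$$
(1-\rho^2)^{-1/(2q)}\Big(1+\frac{\rho^2}{q-1}\Big)^{-1/(2q')}e^{\alpha s^2/2}\le e^{1/w^2}e^{\alpha s^2/2}.
$$
Since $t\bar\Phi(t)/\varphi(t)$ is increasing,
$$
\int_x^\infty e^{\alpha s^2/2}\varphi(s)\,ds=\frac{\bar\Phi(x\sqrt{1-\alpha})}{\sqrt{1-\alpha}}\le\frac{e^{\alpha x^2/2}}{1-\alpha}\,\bar\Phi(x).
$$
Now use Hölder's inequality and the identity $\alpha x^2=k(1+w^{-2})$. We obtain
$$
u<\Big(1+\frac C{w^2}\Big)\|Y\|_q\,\rho^{-k}e^{k/2}e^{k/(2w^2)}=\Big(1+\frac C{w^2}\Big)\frac{\|Y\|_q}{B_q}(\sqrt k\,w)^ke^{k/(2w^2)}.
$$
By (2.3) the right side is at most $(1+C/\kappa)\|Y\|_qB_q^{-1}H_k(x)$. ∎

*Proof of Theorem 2.* Let $\|f\|=1$, $Y=I_k(f)$ and $u=H_k(x)$. We may assume that $\delta>0$, and hence $k\ge2$. Lemmas 2 and 3, with a fixed large $q$, show that for large $K$ every symmetric tensor $g$ satisfies
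$$
P\big(|I_k(g)|>2\|g\|y\big)\le G(y)\qquad\text{if }y\ge H_k(K\sqrt k). \tag{2.7}
$$
We shall choose a small absolute constant $\delta_0$ in Case 2. Its choice does not depend on $K$, provided that $K$ is large.

*Case 1: $\delta\ge\delta_0$.* Choose first $q$ and then $K$ large in terms of $\delta_0$. Lemmas 2 and 3 give an absolute $\theta<1$ such that $P(|Y|>\theta y)\le G(y)$ for $y\ge H_k(K\sqrt k)$. By (2.2),
$$
P(|Y|>u)\le G(u/\theta)\le\theta^{\kappa/2}G(u),
$$
which suffices because $\delta\le1$.

*Case 2: $\delta<\delta_0\le1/4$.* Changing the sign of $f$ if necessary, take a unit vector $v$ with $\langle f,v^{\otimes k}\rangle=\lambda$. Let $g_j$ be the contraction of $f$ with $v^{\otimes(k-j)}$, restricted to $(v^\perp)^{\otimes j}$. Since $v$ is a maximizer, $g_1=0$. With $s=\langle v,\vec\eta\rangle$ and $Y_j=I_j(g_j)$ we have
$$
Y=\lambda H_k(s)+R,\qquad R=\sum_{j=2}^k\binom kjH_{k-j}(s)Y_j,\qquad\sum_{j=2}^k\binom kj\|g_j\|^2=\delta^2. \tag{2.8}
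$$
The $Y_j$ are centered and jointly independent of $s$. Also $R=I_k(f-\lambda v^{\otimes k})$, and this kernel has norm $\delta$.

For $t\ge x/2\ge4\sqrt k$ put
$$
A_j(t)=\binom kj\frac{H_{k-j}(t)}{H_k(t)}=\frac{H_k^{(j)}(t)}{j!\,H_k(t)},\qquad W(t)=\frac1\lambda\sum_{j=2}^kA_j(t)Y_j .
$$
The function $A_j(t)$ is the $j$-th elementary symmetric function of the numbers $1/(t-z_i)\in(0,2/t]$. Hence $0<A_j(t)\le\binom kj(4/x)^j$ and $|tA_j'(t)|\le2jA_j(t)$. Consequently
$$
\max\{|W(t)|,\ |tW'(t)|\}\le U:=4\sum_{j=2}^kj\binom kj\Big(\frac4x\Big)^j|Y_j|\qquad(t\ge x/2).
$$
Put $N=\lfloor\kappa/64\rfloor$. For large $K$ we have $N\ge\max(4,\kappa/128)$. By (2.8), $\binom kj\sqrt{j!}\,\|g_j\|\le\delta k^{j/2}$. So (1.4) gives
$$
\|U\|_m\le4\delta\sum_{j\ge2}j\Big(\frac{16m}\kappa\Big)^{j/2}\le\frac{C\delta m}\kappa\qquad(2\le m\le N). \tag{2.9}
$$

The event $\{|Y|>u\}$ is covered by the three events
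$$
\begin{aligned}
\Omega_1&=\{|R|>u/2\},\\
\Omega_2&=\{|H_k(s)|>u/2,\ U>1/4\},\\
\Omega_3&=\{|H_k(s)|>u/2,\ U\le1/4,\ |Y|>u\}.
\end{aligned}
$$
By (2.7), (2.2), (2.9) and independence,
$$
P(\Omega_1)\le G\Big(\frac u{4\delta}\Big)\le(4\delta)^\nu G(u),\qquad P(\Omega_2)\le2^\nu(C\delta)^NG(u). \tag{2.10}
$$

On $\Omega_3$ we have $|s|>x/2$ by (2.1). This event is invariant under $\vec\eta\mapsto-\vec\eta$, so it is enough to study $s>x/2$. There $Y=\lambda H_k(s)(1+W(s))$. Put $\ell=\log(H_k(s)/u)$ and $W=W(x)$. By (2.1),
$$
|W(s)-W|\le U|\log(s/x)|\le U|\ell|.
$$
Since $\log\lambda\le-\delta^2/2$, the inequality $|Y|>u$ implies $\ell+U|\ell|>\delta^2/2-W$. The left side is increasing in $\ell$. As $|W|\le U\le1/4$, it is at most $\delta^2/2-W$ at the point
$$
\ell_0=\delta^2/4-W-2U^2\ge-3/8 .
$$
Thus $\ell>\ell_0$. Conditioning on the $Y_j$ and using (2.2), we get
$$
P(\Omega_3)\le E\big[G(ue^{\ell_0});\,U\le\tfrac14\big]\le G(u)\,e^{-\nu\delta^2/4}\,E\big[e^T;\,U\le\tfrac14\big], \tag{2.11}
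$$
where $T=\nu(W+2U^2)$.

On $\{U\le1/4\}$ we have $|T|\le3\kappa U\le\kappa$. Taylor's formula gives there
$$
e^T\le1+T+\sum_{m=2}^{N-1}\frac{(3\kappa U)^m}{m!}+e^\kappa\frac{(3\kappa U)^N}{N!}.
$$
Because $EW=0$,
$$
E[T;\,U\le\tfrac14]\le\nu\big(E[U;\,U>\tfrac14]+2EU^2\big)\le6\nu EU^2\le C\delta^2.
$$
By (2.9), $E(3\kappa U)^m/m!\le(C\delta)^m$ for $2\le m\le N$. So for small $\delta_0$ the last expectation in (2.11) is at most $1+C\delta^2+e^\kappa(C\delta)^N$.

Recall that $\kappa/2\le\nu\le2\kappa$ and $N\ge\max(4,\kappa/128)$. We can therefore fix an absolute $\delta_0$ so small that each of $(4\delta)^\nu$, $2^\nu(C\delta)^N$ and $e^\kappa(C\delta)^N$ is at most $\delta^2e^{-\kappa}$. Then (2.10) and (2.11) give, for large $K$,
$$
P(|Y|>u)\le(1+C\delta^2)\,e^{-\kappa\delta^2/8}G(u)\le e^{-\kappa\delta^2/16}G(u).\qquad∎
$$

*Proof of Theorem 3.* By Lemma 1 it is enough to treat $Y=I_k(f)$ with $\|f\|=1$ and $p\ge3$. We use the decomposition (2.8), which is valid for every $\delta$. Write $H=H_k(s)$ and $u_0=H_k(K\sqrt k)$. Split $|y|^p=\psi_1(y)+\psi_2(y)$, where
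$$
\psi_1(0)=\psi_1'(0)=0,\qquad\psi_1''(y)=p(p-1)\min(|y|,u_0)^{p-2}.
$$
Both $\psi_1$ and $\psi_2$ are nondecreasing functions of $|y|$, and $\psi_2$ vanishes on $[-u_0,u_0]$.

Put $b=\frac12p(p-1)u_0^{p-2}k!$. Since $E(R\mid s)=0$ and $ER^2=k!\delta^2$, Taylor's formula gives
$$
E\psi_1(Y)\le E\psi_1(\lambda H)+b\delta^2\le E\psi_1(H)+b\delta^2,\qquad E\psi_1(H)\le b .
$$
Integrating Theorem 2 against $\psi_2'$ gives $E\psi_2(Y)\le(1-c\delta^2)E\psi_2(H)$. Hence
$$
E|Y|^p\le E|H|^p-\delta^2\big[c\,(E|H|^p-b)-b\big].
$$
We have $u_0^2=\prod_i(K^2k-z_i^2)\ge k!$, so $b\le p^2u_0^p$. On the other hand,
$$
E|H|^p\ge H_k(2K\sqrt k)^p\,\bar\Phi(2K\sqrt k)\ge2^{kp}e^{-Ck}u_0^p .
$$
The bracket is therefore nonnegative for all $k$ once $p$ exceeds an absolute constant. ∎

*Proof of Theorem 1.* Let $V=1$ and $u=H_k(x)$. Now $\lambda$ and $\delta$ refer to the tensor $a$.

*Step 1. The constant 5.* We use the method of Eaton [6] and Pinelis [17]. Enlarge $K$ so that Theorem 2 applies at $x/2$ and $t:=u(1-3/\nu)\ge u/2$. Apply Lemma 1 to $\psi(y)=(|y|-t)_+^3$, and then Theorem 2 and (2.2). This gives
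$$
\begin{aligned}
P(|Z|\ge u)&\le\frac{e^{-c\delta^2\kappa}G(u)}{(u-t)^3}\int_t^\infty3(y-t)^2\Big(\frac yu\Big)^{-\nu}dy\\
&=e^{-c\delta^2\kappa}G(u)\cdot\frac29\cdot\frac{\nu^3(1-3/\nu)^{3-\nu}}{(\nu-1)(\nu-2)(\nu-3)}.
\end{aligned}
$$
The factor after $G(u)$ tends to $2e^3/9<5$ as $\nu\to\infty$. So for large $K$
$$
P(|Z|\ge u)\le5e^{-c\delta^2\kappa}P(|\eta|>x). \tag{2.12}
$$

*For the rest of the proof, constants may depend on $k$.* By (2.12) it remains to prove (1.2) when $x$ is large in terms of $k$ and $\delta\le C/x$.

*Step 2. A decomposition.* Changing the sign of $a$ if necessary, take a unit vector $v$ with $\langle a,v^{\otimes k}\rangle=\lambda$. Put $g=a-\lambda v^{\otimes k}$. As before, $\|g\|=\delta$, and the contraction of $g$ with $v^{\otimes(k-1)}$ vanishes.

Let $d$ be the tensor obtained from $v^{\otimes k}$ by keeping only the entries with a repeated index. Then $h=g+\lambda d$ is the off-diagonal part of $g$. In particular $\|h\|\le\delta$ and $\lambda\|d\|\le\delta$. Write
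$$
Z=\lambda Z_v+R,\qquad Z_v=\langle v^{\otimes k}-d,\varepsilon^{\otimes k}\rangle,\qquad R=\langle h,\varepsilon^{\otimes k}\rangle .
$$
Put $S=\sum v_i\varepsilon_i$ and $\pi_j=\sum(v_i\varepsilon_i)^j$. The number $Z_v/k!$ is the coefficient of $z^k$ in
$$
\prod_i(1+zv_i\varepsilon_i)=e^{zS-z^2/2}\exp\Big\{\sum_{j\ge3}(-1)^{j-1}\pi_jz^j/j\Big\}.
$$
Therefore $Z_v=H_k(S)$ for $k\le2$. For $k\ge3$, since $|\pi_j|\le1$ when $j\ge3$,
$$
|Z_v-H_k(S)|\le C(1+|S|)^{k-3}\max_{3\le j\le k}|\pi_j|. \tag{2.13}
$$
Here $|\pi_j|\le\sum|v_i|^3\le(\sum v_i^4)^{1/2}\le\|d\|\le2\delta$.

*Step 3. A change of measure.* Put $y_i=xv_i$, and define $Q$ by $dQ=e^{xS}\,dP/\prod\cosh y_i$. Let
$$
D=\sum\Big(\frac{y_i^2}2-\log\cosh y_i\Big),\qquad\text{so that}\qquad c\sum\min(y_i^4,y_i^2)\le D\le\frac{x^2}2 .
$$
By symmetry,
$$
P(|Z|\ge u)\le2e^{-x^2/2-D}J,\qquad J=E_Q\big[e^{x(x-S)};\ |Z|\ge u,\ S\ge0\big]. \tag{2.14}
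$$
Under $Q$ the $\varepsilon_i$ are independent with means $\theta_i=\tanh y_i$. Put $\xi=\varepsilon-\theta$. We have $|\theta|\le x$ and
$$
|xv-\theta|^2\le CD,\qquad\sum v_i^2\theta_i^2\le\frac{CD}{x^2},\qquad\sum E_Q|v_i\xi_i|^3\le\frac{C\sqrt D}{x^2}. \tag{2.15}
$$
The last bound follows from $|y|^3(1-\tanh^2y)\le C|y|\min(y^2,|y|)$ and the Cauchy–Schwarz inequality.

Expand $R=\sum_{j=0}^kR_j$, where $R_j=\langle h_j,\xi^{\otimes j}\rangle$ and $h_j$ is $\binom kj$ times the contraction of $h$ with $\theta^{\otimes(k-j)}$. We claim that
$$
|h_0|\le Cx^{k-3}D,\qquad\|h_1\|\le Cx^{k-3}\sqrt D,\qquad\|h_j\|\le C\delta x^{k-j}\quad(j\ge2). \tag{2.16}
$$
The last bound is immediate. For the first two we treat the summands of $h=g+\lambda d$ separately.

For $g$, substitute $\theta=xv-(xv-\theta)$. Terms with at least $k-1$ factors $v$ vanish. So the contributions to $h_0$ and $h_1$ are at most $C\delta x^{k-2}|xv-\theta|^2$ and $C\delta x^{k-2}|xv-\theta|$ respectively.

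For $d$, sum over the pairs of positions whose indices coincide. The contribution to $h_0$ is at most $Cx^{k-2}\sum v_l^2\theta_l^2$. The contribution to the $i$-th coordinate of $h_1$ is at most
$$
C|v_i|\Big(x^{k-2}|v_i\theta_i|+x^{k-3}\sum_lv_l^2\theta_l^2\Big).
$$
Now (2.16) follows from (2.15), $\delta\le C/x$ and $\sqrt D\le x$.

The $\xi_i$ are centered and bounded by $2$, and $R_j$ is affine in each of them. By convexity, replacing them by independent symmetric signs multiplied by $2$ can only increase the moments of $|R_j|$. So (1.4) and Markov's inequality give $Q(|R_j|>C\|h_j\|t^{j/2})\le e^{-t}$ for $t\ge2$. Together with (2.16), this yields
$$
Q\big(|R|>Cx^{k-3}(D+t)\big)\le ke^{-t}\qquad(2\le t\le2x^2), \tag{2.17}
$$
$$
\|R\|_{L^2(Q)}\le Cx^{k-2}\beta,\qquad\text{where }\beta=\delta+\frac{D+\sqrt D}x. \tag{2.18}
$$

*Step 4. The estimate of $J$.* The event in (2.17) with $t=2x^2$ contributes at most $ke^{-x^2}$ to $J$. Outside it $|R|\le Cx^{k-1}$. There the conditions $|Z|\ge u$ and $S\ge0$ force $S>x/2$, by (2.1) and (2.13). If also $S\le2x$, then
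$$
H_k(S)-H_k(x)\ge\tfrac12\delta^2u-C(|R|+\delta x^{k-3}).
$$
On $[x/2,2x]$ we have $cx^{k-1}\le H_k'\le Cx^{k-1}$. Hence
$$
S\ge x'-\Delta,\qquad\text{where }x'=x+c\delta^2x,\quad\Delta=C(|R|x^{1-k}+\delta x^{-2}).
$$
Taking $c\le1$, this also holds when $S>2x$. Thus $J\le ke^{-x^2}+e^{-c\delta^2x^2}(J_1+J_2)$, where
$$
\begin{aligned}
J_1&=E_Q\big[e^{x(x'-S)};\ S\ge x'\big],\\
J_2&=E_Q\big[e^{x\Delta};\ |S-x'|\le\Delta,\ x\Delta\le C(D+2x^2)/x\big].
\end{aligned}
$$
Split $J_2$ at the levels $x\Delta=C(D+t)/x$, for $t=x,x+1,\dots$, and use (2.17). This gives
$$
J_2\le Ce^{CD/x}\big(Q(|S-x'|\le\Delta)+e^{-x/2}\big).
$$
If $D>x$, then $J\le Ce^{CD/x}$, and (2.14) gives $P(|Z|\ge u)\le e^{-x^2/2-x/2}\le\bar\Phi(x)$. So assume that $D\le x$. Then $\sigma^2:=\operatorname{Var}_QS\ge1-CD/x^2\ge1/2$.

Apply Theorem C under $Q$, with $\zeta_i=v_i\xi_i/\sigma$ and with each of the three perturbations $0$ and $\pm\Delta/\sigma$. Define $R^{(i)}$ and $\Delta_i$ by setting $\xi_i=0$ in $R$ and $\Delta$. By orthogonality,
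$$
\sum_iE_Q(R-R^{(i)})^2=\sum_jj\,E_QR_j^2\le kE_QR^2 .
$$
By (2.15), (2.18) and the Cauchy–Schwarz inequality, the error in Theorem C is at most $C\beta/x$ in all three cases. Consequently
$$
Q(|S-x'|\le\Delta)=Q(S-\Delta\le x')-Q(S+\Delta<x')\le C\beta/x .
$$
The function of $S$ in $J_1$ has integral $1/x$ and total variation $2$. The approximating normal density is at most $1/(\sigma\sqrt{2\pi})$. Hence
$$
J_1\le\frac1{\sigma x\sqrt{2\pi}}+\frac{C\beta}x\le\frac{1+C\beta}{x\sqrt{2\pi}}.
$$
Insert these estimates in (2.14). The term $ke^{-x^2}$ is negligible because $\delta x\le C$, and we get
$$
P(|Z|\ge u)\le\frac{2\varphi(x)}x\exp\left\{-c\delta^2x^2+C\delta-D+\frac{C(D+\sqrt D)}x+\frac C{x^2}\right\}.
$$
For large $x$, maximizing over $\delta$ and $D$ shows that the exponent is at most $C/x^2$. Since $\varphi(x)/x\le(1+x^{-2})\bar\Phi(x)$, this proves (1.2).

*Step 5. The lower bound.* Take $v=(n^{-1/2},\dots,n^{-1/2})$ and $Z=Z_v$, for which $V\le1$. Let $A$ be a large constant. For large $x$ we can choose an even $n\in[Ax^6,2Ax^6]$ and an even $m$ with
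$$
\tfrac14\le m-x\sqrt n\le\tfrac12 .
$$
Indeed, as $n$ runs through these values, $x\sqrt n$ crosses an interval of length greater than $2$ in steps of size $O(x^{-2})$.

Now $|\pi_j|\le(1+|S|)/n$ for $j\ge3$. If $|S|\ge m/\sqrt n$, then (2.13) and (2.1) give
$$
|Z|\ge\Big(1-\frac Cn\Big)\Big(1+\frac1{4x\sqrt n}\Big)H_k(x)\ge VH_k(x).
$$
By Stirling's formula, each possible value $y$ of $S$ with $|y|\le2x$ has probability $(1+O(x^4/n))P(|\eta-y|\le n^{-1/2})$. Summing over $y$ and using $\varphi(x)\ge x\bar\Phi(x)$, we obtain
$$
\begin{aligned}
P\Big(S\ge\frac m{\sqrt n}\Big)&\ge\Big(1-\frac{Cx^4}n\Big)\left[\bar\Phi\Big(x-\frac1{2\sqrt n}\Big)-\bar\Phi\Big(\frac{3x}2\Big)\right]\\
&\ge\Big(1-\frac C{Ax^2}\Big)\Big(1+\frac1{3\sqrt{2A}\,x^2}\Big)\bar\Phi(x).
\end{aligned}
$$
For large $A$ this proves (1.3). ∎

## 3. A discussion about the results.

For $k=1$, Pinelis [17] proved the Gaussian tail bound with the factor $2e^3/9$, and Bentkus and Dzindzalieta [2] found the best factor valid for all $x$. Pinelis [19] settled a conjecture of Efron by obtaining the factor $1+C/x$. Our change of measure in Step 3 is the one he used. Theorem 1 proves the analogue of Efron's conjecture in every degree, with the optimal error order $x^{-2}$. The results for $k=1$ just quoted have explicit constants and hold for all $x>0$.

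For $k\ge2$, the best general tail bounds known to us in terms of $V$ alone are Theorem A and its Gaussian counterpart in [16]. Latała's estimates [13] use finer norms of the kernel, but leave the constant in the exponent unspecified. The bounds of Kirshner and Samorodnitsky [11] take the dimension $n$ into account, and are sharp up to lower order factors.

For even integers $p$, Theorem 3 already follows from the diagram formula and Lemma 1. Whether Hermite polynomials are extremal for other $p$ is a question of Janson [10], to which Larsson-Cohn [12] gave a partial negative answer. For Rademacher polynomials and $p>2$ not an even integer, Ivanisvili and Tkocz [9] list the hypercontractive constant $(p-1)^{k/2}$ as the best known one, and the sharp value as an open problem. Theorem 3 settles both questions for $p\ge p_0$, in all degrees at once.

Two further ideas are borrowed. That Ornstein–Uhlenbeck smoothing improves Markov's inequality by the factor needed in Lemma 3 is the theme of Eldan and Lee [7] and Lehec [14]; we obtain the form we need from Theorem B. The proof of (2.5) uses the product test of Harrow and Montanaro [8], as analysed by Soleimanifar and Wright [20].

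The estimates which are uniform in $k$ extend to bounded variables.

**Theorem 4.** *Define $Z$ by (1.1) with independent centered random variables $\xi_j\in[-1,1]$ in place of the $\varepsilon_j$. Then (1.2) holds with the factor $5$, and the estimate of Theorem 3 holds.*

Indeed, these two proofs use the law of $Z$ only through Lemma 1, applied to convex functions. For convex $\psi$, replacing a $\xi_j$ by $\varepsilon_j$ can only increase $E\psi(Z)$.

The tail bound does not extend to the class in [15] of symmetric variables whose even moments are at most the Gaussian ones. The variable which equals $x$ and $-x$ with probability $e^{-x^2/2}/2$ each, and $0$ otherwise, lies in that class. It violates (1.2) for $k=1$ and large $x$. So comparison of even moments alone cannot give Theorem 1.

We have not optimized $K$ and $p_0$, and the proofs give very large values. We have not determined the least possible $p_0$, nor the dependence of $C_k$ on $k$.

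## Appendix

Start from $H_k(s)=E(s+i\eta)^k$. Shifting the line of integration gives, for every real $b$,
$$
H_k(s)=e^{b^2/2}\,E\big[(s-b+i\eta)^ke^{-ib\eta}\big]. \tag{A1}
$$

*Proof of (2.3).* Take $s=x$ and $b=\sqrt k/w$ in (A1). Then
$$
H_k(x)=(\sqrt k\,w)^ke^{k/(2w^2)}\,Ee^\zeta,\qquad\zeta=k\big(\log(1+iy)-iy\big),\quad y=\frac\eta{\sqrt k\,w}.
$$
For real $y$ we have $|\log(1+iy)-iy|\le y^2/2$, so $|\zeta|\le\eta^2/(2w^2)$. Hence
$$
|Ee^\zeta-1|\le(1-w^{-2})^{-1/2}-1\le w^{-2}.\qquad∎
$$

*Proof of (2.4).* Take $b=s/q$ in (A1), and put $y=\max\{(1-1/q)|s|,\ B_q^{1/k}\}$. Then
$$
|H_k(s)|\le e^{b^2/2}E(y^2+\eta^2)^{k/2}\le e^{b^2/2}y^kEe^{k\eta^2/(2y^2)}\le e^{b^2/2}y^k\Big(1-\frac e{q-1}\Big)^{-1/2}.
$$
Raise this to the power $q$ and integrate. We get
$$
\begin{aligned}
EH_k(\eta)^q&\le C\,E\Big[e^{\eta^2/(2q)}\big(B_q^q+|(1-1/q)\eta|^{kq}\big)\Big]\\
&=C(1-1/q)^{-1/2}\Big(B_q^q+(1-1/q)^{kq/2}(kq-1)!!\Big)\le CB_q^q .\qquad∎
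\end{aligned}
$$

*Proof of (2.5).* Let $\psi$ be a unit tensor of order $k$, not necessarily symmetric. For $S\subset\{1,\dots,k\}$, view $\psi$ as a matrix with rows indexed by the positions in $S$, and let $\sigma_S(\psi)$ be its largest singular value. Put
$$
\omega(\psi)=\max_{|v_1|=\dots=|v_k|=1}\langle\psi,v_1\otimes\dots\otimes v_k\rangle^2 .
$$
Banach's theorem [1] says that for a symmetric tensor this maximum is attained with $v_1=\dots=v_k$. Thus $\omega(f)=\lambda^2$.

Let $\tau_l$ exchange the two copies of the $l$-th factor in $\psi\otimes\psi$. Put $T(\psi)=\|\Pi(\psi\otimes\psi)\|^2$, where $\Pi$ is the orthogonal projection $\prod_l(I+\tau_l)/2$. Expanding the product shows that $T(\psi)$ is the average, over all $S$, of the sum of the fourth powers of the singular values belonging to $S$. We claim that
$$
\min_S\sigma_S(\psi)^4\le T(\psi)\le\frac{2+\omega(\psi)^2}3. \tag{A2}
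$$

The first inequality is clear. The second is due to Soleimanifar and Wright [20]; we repeat their induction, since we need it over the reals. For $k=1$ both sides equal $1$. For $k>1$, take a singular value decomposition $\psi=\sum\sqrt{\mu_i}\,a_i\otimes b_i$ along the first position, with $\mu_1\ge\mu_2\ge\cdots$ and $\sum\mu_i=1$. Then
$$
\begin{aligned}
\frac{I+\tau_1}2(\psi\otimes\psi)={}&\sum_i\mu_i\,(a_i\otimes a_i)\otimes(b_i\otimes b_i)\\
&+\sum_{i<j}\sqrt{\mu_i\mu_j}\,\frac{a_i\otimes a_j+a_j\otimes a_i}2\otimes(b_i\otimes b_j+b_j\otimes b_i).
\end{aligned}
$$
The terms remain orthogonal when the other projections are applied. Therefore
$$
T(\psi)\le\mu_1^2T(b_1)+\sum_{i\ge2}\mu_i^2+\sum_{i<j}\mu_i\mu_j .
$$
The induction hypothesis, together with $\mu_1\omega(b_1)\le\omega(\psi)$ and $\sum_{i\ge2}\mu_i^2\le\sum_{i<j}\mu_i\mu_j$, gives (A2).

Next put $D_\psi(S)=(2-2\sigma_S(\psi))^{1/2}$. This is the distance from $\psi$ to the unit tensors which factor across $S$ and its complement, so it is $1$-Lipschitz in $\psi$. Let $\chi=g\otimes h$ be such a tensor nearest to $f$, with $g$ and $h$ of norm $1$. For any set $S'$,
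$$
\sigma_{S'}(\chi)=\sigma_{S\cap S'}(g)\,\sigma_{S'\setminus S}(h)\le\sigma_{S\cap S'}(\chi).
$$
Hence
$$
D_f(S\cap S')\le D_f(S)+D_\chi(S')\le2D_f(S)+D_f(S'). \tag{A3}
$$

Since $f$ is symmetric, $D_f(S)=d(|S|)$ for a function $d$ with $d(j)=d(k-j)$. Let $r\le k/2$. Two sets of size $r$ can meet in any number $j\le r$ of points. Two sets of size $k-r$ can meet in $k-j$ points for any $r\le j\le2r$. So (A3) gives $d(j)\le3d(r)$ for all $j\le2r$.

If $k/24\le r\le k/2$, at most four applications of this bound give $d(j)\le81\,d(r)$ for all $j\le k/2$, and hence for all $j$. By (A2),
$$
\frac{\delta^2}3\le\frac{1-\lambda^4}3\le\max_j(1-\sigma_j^4)\le4\cdot81^2\,(1-\sigma_r).
$$
Since $\sigma_r=\sigma_{k-r}$, this proves (2.5). ∎
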